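# The asymptotic degree of the Jacobian locus, and Schottky equations of exponential degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grushevsky bounded the degree of the Jacobian locus under the theta constants map and deduced an effective solution of the Schottky problem in degree $2^{2g^2+O(g\log g)}$. We replace his bound by a complete asymptotic expansion, with explicit leading constant and first correction. We also construct polynomials in theta constants, with rational coefficients and degree less than $\frac92 g(128/3)^g$, that characterize Jacobians among indecomposable principally polarized abelian varieties.

## 1. Introduction

Put $N=3g-3$. On the stack $\overline{\mathcal M}_g$ let $\lambda$ be the Hodge class, $\kappa=\kappa_1$, and $\delta$ the total boundary class, so that $12\lambda=\kappa+\delta$. Put $L_g=\int\lambda^N$. Let $X_g\subset\mathbb P^{2^g-1}$ be the closure of the image of the level $(2,4)$ Jacobian locus under the second order theta constants.

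### Previous results

**The degree.** Grushevsky [G, Theorems 5.1 and 6.1] proved that, for $g\ge3$,
$$\deg X_g=2^{2g^2+3}\prod_{k=1}^g(1-4^{-k})\cdot L_g,\qquad L_g<(3g-3)!\,C^g g^{2g}.\tag{1}$$
I know of no sharper statement in the literature. However, his Hodge index argument, the nefness of $\lambda$ and $\kappa$, and Mirzakhani's later estimates [M2] together give
$$1\le \frac{\int(12\lambda)^N}{\int\kappa^N}\le e^{\pi^2}+o(1).$$
This leaves a gap of a factor of about $19000$. The asymptotics of $\int\kappa^N$ are due to Mirzakhani and Zograf [MZ], with the constant determined by Liu and Xu [LX]. Bakker and Grushevsky [BG] recently used inequalities for the volumes of $\kappa-t\delta$, $t>0$, to bound the slope of $\overline{\mathcal M}_g$.

**Equations.** The procedure of [G, §§7–8] finds equations for $X_g$ among the forms of degree at most $\deg X_g=2^{2g^2+O(g\log g)}$. It uses the values of theta derivatives at a fixed period matrix. Farkas, Grushevsky and Salvati Manni [FGS] gave closed formulas of degree $2^{3\cdot2^{g-4}+1}$ in theta constants with characteristics. These solve the weak Schottky problem: the Jacobian locus is one component of their zero set. Arbarello and De Concini [AD] characterized Jacobians by equations that also involve derivatives of theta constants.

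### New results

Let $\operatorname{Cin}(T)=\int_0^T\frac{1-\cos\alpha}{\alpha}\,d\alpha$, an even entire function. The symbol $\sim$ denotes an asymptotic expansion to all orders as $g\to\infty$.

**Theorem 1.** (a) For every $t\in\mathbb C$ there are numbers $p_j(t)$ such that
$$\frac{\int(\kappa+t\delta)^{N}}{\int\kappa^{N}}\sim e^{\operatorname{Cin}(2\pi\sqrt t)}\Big(1+\frac{p_1(t)}g+\frac{p_2(t)}{g^2}+\cdots\Big),\qquad p_1(1)=\frac{13}{24}+\frac{17}{6\pi^2}.$$

(b) There are real numbers $e_j$ such that
$$L_g\sim 216\,e^{\operatorname{Cin}(2\pi)}\,\frac{(3g-3)!\,(2g-3)!}{\sqrt{\pi g}\,(864\pi^2)^g}\Big(1+\frac9{8g}+\frac{e_2}{g^2}+\cdots\Big).$$
The degree of $X_g$ has the same expansion multiplied by $2^{2g^2+3}\prod_{k\ge1}(1-4^{-k})$.

In particular, the ratio considered above converges to $e^{\operatorname{Cin}(2\pi)}=11.446\ldots$

**Theorem 2.** For $g\ge2$, Section 6 constructs a finite set $\mathcal S_g$ of homogeneous polynomials in the even theta constants with half-integer characteristics. They have rational coefficients and degree less than $\frac92g(128/3)^g$. They all vanish at a period matrix $\tau$ if and only if the principally polarized abelian variety $A_\tau$ is a Jacobian or is decomposable.

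Thus $\mathcal S_g$ characterizes Jacobians among indecomposable principally polarized abelian varieties. It does not distinguish products of Jacobians from other products. For the closed variety $X_g$ itself we prove a weaker bound, roughly the square root of Grushevsky's.

**Theorem 3.** $X_g$ is cut out set-theoretically by forms of degree at most $2^{g^2+O(g\log^2g)}$.

To prove Theorem 1 we write $L_g$ as a sum over stable graphs and control the whole sum uniformly. Repeated restriction to the boundary also appears in [BG]. For $t<0$ the exponent in (a) is minus the integral of the Mirzakhani–Petri intensity $(\cosh\ell-1)/\ell$ from [MP], which suggested the answer.

## 2. Facts about Weil–Petersson volumes

For $d=(d_1,\dots,d_n)$ put $\chi=2g-2+n$ and
$$[d]_{g,n}=\prod_i4^{d_i}(2d_i+1)!!\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}e^{2\pi^2\kappa}\ \ge 0,\qquad V_{g,n}=[0^n]_{g,n}.$$
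Unstable brackets and brackets with a negative entry are zero. We use three known facts.

**(F1)** Mirzakhani's recursion [M1], in the form [MZ, (III)], gives the following after subtraction. For $\chi\ge2$ and $d=(d_1,d')$,
$$\begin{aligned}[d_1,d']_{g,n}-[d_1+1,d']_{g,n}=\sum_{l\ge0}b_l\Big\{&8\sum_{j=2}^n(2d_j+1)[d_1+d_j+l-1,d'_{\hat j}]_{g,n-1}\\
&+16\sum_{k+k'=l+d_1-2}\Big([k,k',d']_{g-1,n+1}+\sum[k,d_I]_{g_1,|I|+1}[k',d_J]_{g_2,|J|+1}\Big)\Big\}.\end{aligned}$$
The last sum is over $g_1+g_2=g$ and $I\sqcup J=\{2,\dots,n\}$, and $\hat j$ means that $d_j$ is omitted. Here $b_l=a_l-a_{l-1}$, where $a_l=(1-2^{1-2l})\zeta(2l)$ for $l\ge0$ and $a_{-1}=0$. By [MZ, Lemma 2.1],
$$0<b_l=O(4^{-l}),\qquad b_0=\tfrac12,\qquad\sum b_l=1,\qquad\sum lb_l=\tfrac34.$$
Also $[d]_{g,n}\le V_{g,n}$.

**(F2)** By [MZ, (Ia)], for $n\ge2$,
$$[1,0^{n-1}]_{g,n}=V_{g-1,n+2}+6\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n-2\}}}V_{g_1,|I|+2}V_{g_2,|J|+2}.$$

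**(F3)** By [MZ, Theorems 1.2 and 1.4], for fixed $n\ge0$,
$$V_{g,n}\sim C_0\frac{(\chi-1)!\,(4\pi^2)^{\chi-1}}{\sqrt g}\Big(1+\frac{\gamma_n}g+\cdots\Big),\qquad\frac{V_{g-1,n+2}}{V_{g,n}}=1+\frac{3-2n}{\pi^2g}+O(g^{-2}).$$
Moreover $C_0=\pi^{-1/2}$ [LX, Corollary 1.2] and $\gamma_0=\frac7{12}-\frac{17}{6\pi^2}$ [MZ, Remark 1.3]. The value of $\gamma_0$ also follows from [LX, Theorem 1.3] with $n=2$ and the displayed ratio. These two values are used only in Theorem 1(b).

Put
$$W_\chi=\sqrt2\,C_0(4\pi^2)^{\chi-1}\chi!\,\chi^{-3/2},\qquad u_\chi(d)=[d]_{g,n}/W_\chi .$$
By (F2), $V_{g,n}\le V_{g+1,n-2}$ for $n\ge4$. Reducing to $n\le3$ and using (F3), we obtain an absolute constant $K$ such that
$$0\le[d]_{g,n}\le V_{g,n}\le KW_\chi.\tag{2}$$

## 3. An expansion uniform in the number of points

Write $\|d\|=1+n+\sum d_i$. Call a function $f_\chi(d)$ *$s$-tame* if there are functions $c_j(d)$ and a polynomial $P$ such that $|c_j(d)|\le P(\|d\|)$ and
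$$\Big|f_\chi(d)-\sum_{j<s}c_j(d)\chi^{-j}\Big|\le P(\|d\|)\,\chi^{-s}$$
wherever $f$ is defined. The proof of the next lemma follows the induction of [MZ]. See [HMT] for related effective expansions.

**Lemma 4.** The function $u$ is $s$-tame for every $s$, with $c_0=1$. Let $\mu=\sum(2d_i+1)$, and let $\nu$ be the number of zero entries of $d$. For even $n$,
$$c_1(d)-c_1(\emptyset)=-\frac{\mu(\mu-5)+\nu(\nu-5)}{2\pi^2}.\tag{3}$$

*Proof.* The case $s=0$ is (2). Assume that $u$ is $s$-tame. We claim that
$$u_\chi(d_1,d')-u_\chi(d_1+1,d')\qquad\text{and}\qquad u_\chi(1,0^{n-1})-u_\chi(0^{n+2})\quad(n\ge2)\tag{4}$$
are $(s+1)$-tame with constant term zero. We may assume that $\chi\ge8\|d\|$ and that $\chi$ is large in terms of $s$. Outside this range the error bound follows from (2) and the polynomial bounds on the coefficients.

Consider the product terms in (F1) and (F2). The values of $\chi$ for the two factors add up to $\chi-1$ and $\chi$ respectively. Let $m\le\chi/2$ be the smaller value. The corresponding factor carries at most $m+1$ of the distributed markings, and these markings and $m$ determine its genus. So the number of splittings with given $m$ is at most
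$$2\min\Big\{(n+1)\binom{n+m}m,\ 2^n\Big\}.$$
By (2), each product is $O\big(W_\chi/\binom\chi m\big)$. For $s<m\le\chi/4$,
$$\binom{n+m}m\Big/\binom\chi m=\prod_{i=1}^m\frac{n+i}{\chi-m+i}\le\Big(\frac{2(n+s+1)}\chi\Big)^{s+1}2^{-(m-s-1)}.$$
For $m>\chi/4$ we have $2^n/\binom\chi m\le2^{n-m}\le2^{-m/2}$. There are at most $l+d_1$ pairs $(k,k')$, and $b_l$ decays exponentially. Hence the terms with $m>s$ contribute to (4) at most a polynomial in $\|d\|$ times $\chi^{-s-1}$.

Every remaining term, linear or product, contributes a coefficient independent of $\chi$ times
$$\frac{W_{\chi-r}}{W_\chi}\,u_{\chi-r}(\tilde d),\qquad1\le r\le s+1,\quad\|\tilde d\|\le\|d\|+l+2,$$
where $l=0$ in the case of (F2). Apart from the weight $b_l$, the number of these terms and their coefficients are bounded polynomially in $\|d\|+l$. The ratio $W_{\chi-r}/W_\chi$ is $(4\pi^2\chi)^{-r}$ times a convergent series in $1/\chi$ with constant term $1$. The claim now follows from the induction hypothesis.

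Keeping $\chi$ fixed, at most $\|d\|$ steps of the types (4) connect $d$ to a vector $0^{n'}$ with $n'\le3$. There (F3) applies. Hence $u$ is $(s+1)$-tame and $c_0=1$.

For fixed $d$, the product terms of (F1) contribute $O(\chi^{-2})$. In the linear terms we may replace $u$ by $1$. The values of $b_0$, $\sum b_l$ and $\sum lb_l$ then give
$$\begin{aligned}4\pi^2\big(c_1(d_1,d')-c_1(d_1+1,d')\big)&=\big(8(\mu-2d_1-1)-4(\nu-1)\mathbf 1_{d_1=0}\big)+\big(16d_1-4+8\cdot\mathbf 1_{d_1=0}\big)\\&=8\mu-12+(12-4\nu)\mathbf 1_{d_1=0}.\end{aligned}$$
By (F3), $c_1(0^{n+2})-c_1(0^n)=(6-4n)/\pi^2$. The right side of (3) satisfies the same two difference equations and vanishes for $n=0$. ∎

## 4. The sum over stable graphs

Let $\Gamma$ range over the stable graphs of genus $g$ without legs. Write $E$ for the edge set and $\xi_\Gamma:\prod_v\overline{\mathcal M}_{g_v,n_v}\to\overline{\mathcal M}_g$ for the gluing map. For an edge $e=\{h,h'\}$ put $\Psi_e=\psi_h+\psi_{h'}$. We use the standard formulas [ACG, Chapter XVII]
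$$\xi_\Gamma^*\kappa=\sum_v\kappa_v,\qquad\xi_\Gamma^*\delta=\sum_v\delta_v-\sum_e\Psi_e.$$
They imply the familiar identity
$$e^{a\delta}=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\,\xi_{\Gamma*}\prod_{e}f_e,\qquad f_e=\int_0^ae^{-s\Psi_e}\,ds.\tag{5}$$
Indeed, call the right side $F(a)$. We have $df_e/da=1-\Psi_ef_e$. A graph with a distinguished edge is the same as a graph with a one-edge degeneration of one vertex. The projection formula therefore gives $F'=\delta F$, and $F(0)=1$.

Fix $T\in\mathbb C$ and put
$$Z_g=\int_{\overline{\mathcal M}_g}e^{2\pi^2\kappa+T^2\delta/2},\qquad\omega(i,j)=\int_0^T\frac{(-1)^{i+j}(\alpha/2)^{2i+2j}}{(2i+1)!\,(2j+1)!}\,\alpha\,d\alpha .$$
Substitute $s=\alpha^2/2$ in (5) and expand in the $\psi$ classes. This gives
$$Z_g=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\sum_{d}\ \prod_{\{h,h'\}\in E}\omega(d_h,d_{h'})\prod_v[d|_v]_{g_v,n_v},\tag{6}$$
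where $d$ assigns a nonnegative integer to each half-edge.

From now on $\chi=2g-2=\sum_v\chi_v$, where $\chi_v=2g_v-2+n_v\ge1$. Define the *defect* of $\Gamma$ to be $r(\Gamma)=\chi-\max_v\chi_v$.

**Lemma 5.** For fixed $R\ge1$ and $s\ge1$,
$$\sum_{r(\Gamma)\ge s}\frac{R^{|E|}}{|\operatorname{Aut}\Gamma|}\prod_vV_{g_v,n_v}=O(\chi^{-s}W_\chi).$$

*Proof.* The letter $C$ denotes constants depending only on $R$. Let $\Gamma$ have defect $r$, with $k$ edges and $p+1$ vertices, so that $1\le p\le r$. Label the vertices $0,\dots,p$ so that $\chi_0$ is maximal. There are at least $p!$ such labellings. Put
$$M=\frac{r!}{\chi_1!\cdots\chi_p!}.$$
Multinomial coefficients are nondecreasing in each part, so $M\ge p!$.

Count the pairings of half-edges. The labelled graphs with prescribed $(\chi_v,n_v)$, weighted by the inverse orders of their automorphism groups, have total weight at most $(2k-1)!!/\prod n_v!$. Since $n_v\le\chi_v+2$,
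$$\frac{(2k)!}{\prod_v n_v!}\le4^k\binom{r+2p}{\chi_1+2,\dots,\chi_p+2}\le4^k(3r)^{2p}M.$$
Using $(2k-1)!!\le\sqrt{(2k)!}$, we obtain
$$R^k\frac{(2k-1)!!}{\prod_v n_v!}\le(3r)^p\sqrt M\,\prod_{v=0}^p\frac{(2R)^{n_v/2}}{\sqrt{n_v!}}.$$
The sum of the last product over all $(n_v)$ is at most $C^{p}$. By (2) and the inequality $\chi\le(p+1)\chi_0$,
$$\prod_vV_{g_v,n_v}\le\frac{C^p\,W_\chi}{\binom\chi rM}.$$
Hence the graphs of defect $r$ contribute at most
$$W_\chi\sum_{p=1}^r\frac{(Cr)^p}{p!}\sum_{\substack{\chi_1+\dots+\chi_p=r\\ 1\le\chi_v\le\chi-r}}\frac1{\binom\chi r\sqrt M}.\tag{7}$$

Put $\varepsilon_r=\binom\chi r^{-1}$ for $r\le\chi/2$ and $\varepsilon_r=2^{-\chi/16}$ for $r>\chi/2$. We claim that $\binom\chi rM^{1/4}\ge1/\varepsilon_r$. This is clear if $r\le\chi/2$. If $r>\chi/2$, every $\chi_v$ is less than $\chi/2$, so some partial sum $j$ of the $\chi_v$ lies in $[\chi/4,3\chi/4]$. Then $\binom\chi rM\ge\binom\chi j\ge2^{\chi/4}$, which proves the claim.

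Each inner summand of (7) is therefore at most $\varepsilon_r(p!)^{-1/4}$, and there are at most $r^p/p!$ of them. So (7) is at most
$$\varepsilon_rW_\chi\sum_p\frac{(Cr^2)^p}{(p!)^{9/4}}\le\varepsilon_rW_\chi\Big(\sum_p\frac{(Cr^2)^{4p/9}}{p!}\Big)^{9/4}\le\varepsilon_rW_\chi\,e^{C'r^{8/9}}.$$
For $s\le r\le\chi/2$ we have $\varepsilon_r\le(r/\chi)^r\le(r/\chi)^s2^{s-r}$, so these defects contribute $O(\chi^{-s}W_\chi)$. The defects $r>\chi/2$ contribute an exponentially small multiple of $W_\chi$. ∎

## 5. Proof of Theorem 1

Take $T=2\pi\sqrt t$. The ratio in Theorem 1(a) is then $Z_g/V_{g,0}$.

**Existence of the expansion.** Put $R=1+\sum_{i,j}2^{i+j}|\omega(i,j)|<\infty$ and fix $s$. By (2) and Lemma 5, the graphs of defect at least $s$ contribute $O(\chi^{-s}W_\chi)$ to (6).

For large $g$, a graph of defect $r<s$ has a unique vertex with maximal $\chi_v$. Remove the $k$ loops at this vertex and forget its genus. Call the resulting rooted graph $\sigma$ the *shape*. There are finitely many shapes, because the other vertices have at most $3r$ half-edges in total. For a given shape, $k$ takes all values from $0$ to $g-O_s(1)$, and $|\operatorname{Aut}\Gamma|=2^kk!\,|\operatorname{Aut}\sigma|$.

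In (6), the brackets at the other vertices are bounded and independent of $g$. The bracket at the root is $W_{\chi-r}u_{\chi-r}$, which we expand by Lemma 4. Every polynomial in $\|d\|$ is $O(2^{k+\sum d_h})$. Hence the sums of the coefficients and of the error constants over $d$ and $k$ are dominated by a multiple of $\sum_kR^k/k!$. Extending the range of $k$ to infinity changes the coefficient sums by less than any power of $1/g$.

Thus $Z_g/W_\chi$ has an expansion to order $s$, for every $s$. So does $Z_g/V_{g,0}$.

**Defect zero.** Weight the terms of the one-vertex graphs by $x^\mu y^\nu$. This gives
$$\sum_{k\ge0}\frac1{2^kk!}\sum_{d\in\mathbb Z_{\ge0}^{2k}}x^\mu y^\nu\prod_{i=1}^k\omega(d_{2i-1},d_{2i})=e^{\Lambda(x,y)},$$
where
$$\Lambda(x,y)=\frac12\int_0^T\Big(\frac{2\sin(x\alpha/2)}\alpha+(y-1)x\Big)^2\alpha\,d\alpha .$$
Put $\Lambda=\Lambda(1,1)=\operatorname{Cin}(T)$. Since $c_0=1$, the leading term of $Z_g/V_{g,0}$ is $e^\Lambda$.

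Now let $T=2\pi$. The function $\Lambda(x,1)=\operatorname{Cin}(2\pi x)$ has vanishing first and second derivatives at $x=1$. So the weight $\mu(\mu-5)$ sums to zero. Also
$$\Lambda(1,y)=\Lambda+8(y-1)+\pi^2(y-1)^2,$$
so the weight $\nu(\nu-5)=\nu(\nu-1)-4\nu$ sums to $(2\pi^2+32)e^\Lambda$. By (3), the graphs of defect zero contribute
$$e^\Lambda\Big(1-\Big(1+\frac{16}{\pi^2}\Big)\frac1\chi\Big)+O(\chi^{-2})$$
to $Z_g/V_{g,0}$.

**Defect one.** To leading order, the root and its loops give the factor $e^\Lambda/(4\pi^2\chi)$. Each edge leaving the root carries the measure $2\sin(\alpha/2)\,d\alpha$ on $[0,2\pi]$, which has mass $8$. There are three shapes.

- A vertex of type $(0,3)$ joined to the root by three edges gives $8^3/6=256/3$.
- A vertex of type $(0,3)$ with a loop and one edge to the root gives $\frac12\cdot2\pi^2\cdot8=8\pi^2$.
- A vertex of type $(1,1)$ gives $\int_0^{2\pi}\frac{4\pi^2-\alpha^2}{48}\,2\sin\frac\alpha2\,d\alpha=\frac{\pi^2+4}3$. Here we used $\int_{\overline{\mathcal M}_{1,1}}\kappa=\int_{\overline{\mathcal M}_{1,1}}\psi=\frac1{24}$.

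The total coefficient of $e^\Lambda/\chi$ is therefore
$$-1-\frac{16}{\pi^2}+\frac{260+25\pi^2}{12\pi^2}=\frac{13}{12}+\frac{17}{3\pi^2}.$$
Since $\chi=2g-2$, this proves (a).

For $T=2\pi$, the relation $12\lambda=\kappa+\delta$ gives $L_g=N!\,Z_g/(24\pi^2)^N$. Now insert (a) and (F3), and use
$$\frac{(4\pi^2)^{2g-3}}{(24\pi^2)^{3g-3}}=\frac{216}{(864\pi^2)^g},\qquad p_1(1)+\gamma_0=\frac98.$$
Together with (1), this proves (b). ∎

As a numerical check, the degrees listed in [G] for $g=5,6,7$ give ratios of $L_g$ to its leading term of about $1.36$, $1.27$, $1.22$. The corresponding values of $1+9/(8g)$ are about $1.23$, $1.19$, $1.16$.

## 6. Proof of Theorem 2

We eliminate the parameters of the KP equation with one Chow form. The KP condition is invariant under nonlinear odd changes of coordinates. We can therefore test it in algebraic local coordinates, in which the derivatives of theta functions are rational functions of theta constants.

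### 6.1. The KP cone

View $\mathcal D=\operatorname{Sym}^4\mathbb C^g\oplus\operatorname{Sym}^2\mathbb C^g\oplus\mathbb C$ as a space of differential operators with constant coefficients. A power series $f$ in $g$ variables defines a linear form $j(f):D\mapsto(Df)(0)$ on $\mathcal D$. We say that $D$ *kills* $f$ if $(Df)(0)=0$. Let $Y$ be the Zariski closure of
$$Y^\circ=\{\partial_u^4+\partial_v^2+\partial_u\partial_w+c:\ u,v,w\in\mathbb C^g,\ u\ne0,\ c\in\mathbb C\}.$$

**Lemma 6.**

1. $Y$ is an irreducible cone defined over $\mathbb Q$, of dimension $3g$ and degree at most $\frac1{16}(32/3)^g$.
2. A point of $Y$ with nonzero quartic part lies in $Y^\circ$.
3. Let $h$ be an even holomorphic germ with $h(0)\ne0$, and let $\phi$ be an odd local biholomorphism of $(\mathbb C^g,0)$. A set of even germs $f$ is killed by some nonzero element of $Y$ if and only if the set of germs $h\cdot(f\circ\phi)$ is.

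*Proof.* (1) The parametrization is defined over $\mathbb Q$. It is homogeneous of weight $4$ when $u,v,w,c$ have weights $1,2,3,4$, so $Y$ is an irreducible cone. If $u_1\ne0$, we can arrange $v_1=0$ by subtracting a multiple of $u$ from $v$ and adjusting $w$.

The resulting dominant map $\mathbb C^{3g}\to Y$ has degree $8$. Indeed, a general point determines $u$ up to a fourth root of unity and $v$ up to sign, and these choices determine $w$ and $c$. Substitute $v_i=\tilde v_i^2$, $w_i=\tilde w_i^3$ and $c=\tilde c^4$. We obtain a map $\mathbb C^{3g}\to Y$ given by quartic forms, of degree
$$8\cdot2^{g-1}\cdot3^g\cdot4=16\cdot6^g.$$
Pull back a general affine subspace of codimension $3g$. Bézout's theorem gives $16\cdot6^g\deg Y\le4^{3g}$.

(2) The quartic part is $u^4$ with $u\ne0$. The image of the quadratic part in $\operatorname{Sym}^2(\mathbb C^g/\mathbb Cu)$ has rank at most one, because this condition is closed. Hence the quadratic part has the form $v^2+uw$.

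(3) Multiplication by $h$ and composition with $\phi$ act invertibly on even $4$-jets, hence on the dual space $\mathcal D$. Write $\phi(z)=Az+B(z)+O(|z|^5)$ with $B$ cubic. For even $f$, at the origin,
$$\partial_u^4(f\circ\phi)=\partial_{Au}^4f+24\,\partial_{Au}\partial_{B(u)}f,\qquad\partial_a\partial_b(f\circ\phi)=\partial_{Aa}\partial_{Ab}f,$$
$$\partial_u^4(hf)=h\,\partial_u^4f+6\,\partial_u^2h\,\partial_u^2f+f\,\partial_u^4h,\qquad\partial_a\partial_b(hf)=h\,\partial_a\partial_bf+f\,\partial_a\partial_bh.$$
So both operations and their inverses preserve $Y^\circ$, and hence $Y$. ∎

Write $\theta_m(z)=\theta\big[{}^{\epsilon/2}_{\epsilon'/2}\big](\tau,z)$ for $m=(\epsilon,\epsilon')\in\{0,1\}^{2g}$. By the addition formula, the squares $\theta_m(z)^2$ span the space of second order theta functions, all of which are even. We use two known results for indecomposable $A_\tau$.

- $A_\tau$ is a Jacobian if and only if some element of $Y^\circ$ kills all second order theta functions. This is Shiota's theorem [Sh] in Dubrovin's form [D], after rescaling $v$ and $w$. See also [G, §7].
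- No nonzero element of $\operatorname{Sym}^2\mathbb C^g\oplus\mathbb C$ kills all second order theta functions [Sa].

Suppose instead that $A_\tau$ is decomposable. After a linear change of variables and multiplication by the exponential of a quadratic form, the second order theta functions are sums of products $f_1(z_1)f_2(z_2)$ of even functions. These are killed by $\partial_a\partial_b$ with $a,b$ tangent to different factors. This operator lies in $Y$: take $u=sa$, $w=b/s$, $v=0$, $c=0$ and let $s\to0$. With Lemma 6 we conclude:

> $(*)$ $A_\tau$ is a Jacobian or is decomposable if and only if some nonzero element of $Y$ kills every $\theta_m(z)^2$.

### 6.2. Algebraic jets

For $a\in(\mathbb Z/4)^g$ put
$$U_a(z)=\sum_{k\in a+4\mathbb Z^g}\exp\big(\pi i\,k^t\tau k/4+2\pi i\,k^tz\big),\qquad x=U(0).$$
The linear forms $\ell_m(U)=\sum_{e\in\{0,1\}^g}(-1)^{e\cdot\epsilon'}U_{\epsilon+2e}$ form a basis, and
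$$\ell_m(U(z))=i^{-\epsilon\cdot\epsilon'}\theta_m(2z).$$
In particular, the $x_a$ are rational linear forms in the even theta constants.

For $\rho\in\{0,1\}^g$ and integer vectors $a\equiv b\pmod 2$, put
$$q^\rho_{a,b}(U)=\sum_{e\in\{0,1\}^g}(-1)^{\rho\cdot e}\,U_{(a+b)/2+2e}\,U_{(a-b)/2+2e}.$$
We use the theorem of Mumford and Kempf ([Mu], [K]; see [BL, §7.5] and [FS, Chapter V]). It says that $U$ embeds $A_\tau$ in $\mathbb P^{4^g-1}$, and that the ideal of the image is generated by Riemann's quadrics
$$Q(x;U)=q^\rho_{a',b'}(x)\,q^\rho_{a,b}(U)-q^\rho_{a',b}(x)\,q^\rho_{a,b'}(U),\qquad a\equiv b\equiv a'\equiv b'\pmod2.$$
These are finitely many integer polynomials of bidegree $(2,2)$.

Put $n=4^g-g-1$. A *chart* is a choice of an even characteristic $m_0$, odd characteristics $m_1,\dots,m_g$, and Riemann quadrics $Q_1,\dots,Q_n$.

Given a chart, regard $x$ as a vector of indeterminates. Let $\mathsf M(x)$ be the square matrix whose rows are $\ell_{m_0},\dots,\ell_{m_g}$ and the gradients $\nabla_UQ_j(x;U)|_{U=x}$. Put $\Delta=\det\mathsf M$. Define a vector $\eta$ of power series in $t=(t_1,\dots,t_g)$, without constant term, by the recursion
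$$\eta=\operatorname{adj}(\mathsf M)\cdot\big(0,t_1,\dots,t_g,-Q_1(x;\eta),\dots,-Q_n(x;\eta)\big)^{\mathsf T}.\tag{8}$$
Put
$$P(t)=x+\Delta\,\eta(t),\qquad f_m(t)=\ell_m(P(t))^2.$$

The determinant $\Delta$ and the first $g+1$ columns of $\operatorname{adj}(\mathsf M)$ are homogeneous of degree $3n$ in $x$. The other columns have degree $3n-3$. By induction, the order $k$ coefficients of $\Delta\eta$ have degree $k(6n-1)+1$. So the order $k$ coefficients of $f_m$ are integer forms in $x$ of degree $k(6n-1)+2$. For $k\le4$ this degree is less than $24\cdot4^g$.

**Lemma 7.** Specialize $x$ to $U(0)$. Then some chart has $\Delta\ne0$. For every such chart, $f_m(t)=\pm h(t)\,\theta_m(\phi(t))^2$, where $h$ and $\phi$ are as in Lemma 6(3) and do not depend on $m$.

*Proof.* The affine cone over $A_\tau$ is smooth at $x$, with tangent space spanned by $x$ and the vectors $\partial_iU(0)$. For odd $m$ the form $\ell_m$ vanishes on $x$. For even $m$ it vanishes on each $\partial_iU(0)$. Hence one even form and $g$ odd forms give coordinates on the tangent space. The gradients of Riemann's quadrics span the conormal space. So some chart has $\Delta\ne0$.

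Fix such a chart. Near $x$ the locus $Q_1=\dots=Q_n=0$ is smooth of dimension $g+1$, so it coincides with the cone. The forms $\ell_{m_0},\dots,\ell_{m_g}$ are local coordinates on it. Since $\mathsf Mx=(\ell_{m_0}(x),0,\dots,0)^{\mathsf T}$, we have $\ell_{m_0}(x)\ne0$.

Multiplying (8) by $\Delta\mathsf M$ gives
$$Q_j(x;P)=0,\qquad\ell_{m_0}(P)=\ell_{m_0}(x),\qquad\ell_{m_i}(P)=\Delta^2t_i .$$
By uniqueness in the formal implicit function theorem,
$$P(t)=\frac{\ell_{m_0}(x)}{\ell_{m_0}(U(z))}\,U(z),\qquad\text{where}\quad t_i=\frac{\ell_{m_0}(x)}{\Delta^2}\,\frac{\ell_{m_i}(U(z))}{\ell_{m_0}(U(z))}.$$
The map $z\mapsto t$ is an odd local biholomorphism, and the scalar factor in $P$ is even and nonzero at the origin. Take $\phi(t)=2z(t)$ and let $h$ be the square of that factor. ∎

### 6.3. The equations

Let $\operatorname{Ch}$ be the Chow form of $\mathbb PY$ [GKZ, Chapter 3]. It is a polynomial with rational coefficients in $3g$ linear forms on $\mathcal D$, of degree $\deg Y$ in each. It vanishes exactly when the forms have a common zero on $\mathbb PY$. It depends only on $g$ and can be computed by elimination from the parametrization of $Y$.

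Introduce indeterminates $y_{im}$. Let $\mathcal S_g$ be the set of all coefficients with respect to $y$, for all charts, of
$$\operatorname{Ch}\Big(\sum_my_{1m}\,j(f_m),\ \dots,\ \sum_my_{3g,m}\,j(f_m)\Big).\tag{9}$$
These are polynomials in $x$ with rational coefficients. Their degree is less than
$$3g\cdot\tfrac1{16}(32/3)^g\cdot24\cdot4^g=\tfrac92\,g\,(128/3)^g.$$
They are also homogeneous. Indeed, replacing $x$ by $sx$ replaces $f_m(t)$ by $s^2f_m(s^{6n-1}t)$. The cone $Y$ is invariant under rescaling of $t$, so this multiplies (9) by a power of $s$.

Since $\dim\mathbb PY=3g-1$, the polynomial (9) vanishes identically in $y$ at a given $x$ if and only if the forms $j(f_m)$ have a common zero on $\mathbb PY$.

Now put $x=U(0)$. If a chart has $\Delta=0$, then all $f_m$ are constant. They are killed by every $\partial_u^4$, so (9) vanishes. If a chart has $\Delta\ne0$, then Lemma 7, Lemma 6(3) and $(*)$ show that (9) vanishes exactly when $A_\tau$ is a Jacobian or is decomposable. By Lemma 7, a chart of the second kind exists. This proves Theorem 2. ∎

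## 7. Proof of Theorem 3

Index the second order theta constants as $\Theta_\epsilon$, $\epsilon\in\mathbb F_2^g$. Let $H$ be the linear group generated by two kinds of maps:

- $\Theta_\epsilon\mapsto i^{\epsilon^tB\epsilon}\Theta_\epsilon$, for $B$ symmetric and integral;
- $\Theta_\epsilon\mapsto\Theta_{A\epsilon}$, for $A$ upper unitriangular over $\mathbb F_2$.

These maps come from the modular transformations $\tau\mapsto\tau+B$ and $\tau\mapsto A^t\tau A$, with $A$ lifted to $\mathbb Z$. So they preserve $X_g$. The group $H$ has order $2^{g^2+g}$ and contains no nontrivial scalar.

The variety $X_g$ is irreducible. It spans $\mathbb P^{2^g-1}$, because it is invariant under $\Gamma_g(2)$, which acts through the irreducible Heisenberg representation. Hence a general point of $X_g$ has trivial stabilizer in $H$.

There is a normal series $1=H_0\subset\dots\subset H_l=H$ with $l=O(\log g)$ and quotients of the form $(\mathbb Z/2)^r$, $r\le g^2$. To obtain it, use two steps for the diagonal subgroup. For the unitriangular quotient use the subgroups $1+\mathfrak n^{2^j}$, where $\mathfrak n$ is the algebra of strictly upper triangular matrices.

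Suppose that the $H_j$-invariant forms of degree $w$ define a morphism on $\mathbb P^{2^g-1}$ whose fibres are the $H_j$-orbits. This holds for $j=0$ with $w=1$. Choose a basis $(y_i)$ of these forms consisting of eigenvectors for $H_{j+1}/H_j\cong(\mathbb Z/2)^r$.

Any $r+1$ characters of this group have a nonempty subproduct that is trivial. So on the chart $y_k\ne0$ the invariants are generated by invariant monomials of degree at most $r+1$ in the ratios $y_i/y_k$. Multiply these monomials by the invariant $y_k^{2r+2}$. It follows that the $H_{j+1}$-invariant forms of degree $(2r+2)w$ define a morphism whose fibres are the $H_{j+1}$-orbits.

By induction we obtain a morphism $F$, given by forms of degree $w=2^{O(\log^2g)}$, whose fibres are the $H$-orbits. Then
$$\deg F(X_g)=\frac{w^N\deg X_g}{|H|},\qquad F^{-1}(F(X_g))=X_g.$$
An irreducible projective variety of degree $e$ is cut out set-theoretically by forms of degree at most $e$. Pulling back such forms for $F(X_g)$ and using (1), we cut out $X_g$ in degree at most
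$$w^{N+1}\deg X_g/|H|=2^{g^2+O(g\log^2g)}.\qquad∎$$
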